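\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dneff}{\Delta N_{\rm eff}}
\newcommand{\dno}{\Delta N_{0}}
\newcommand{\dnr}{\Delta N_{\rho}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bath}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\feq}{f_{\rm eq}}
\newcommand{\gs}{g_{*s}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Db}{\overline{D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avv}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\title{\bf Model-Independent Bounds on Thermal Dark Radiation\\ in Momentum Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CMB surveys are reaching a precision at which it matters whether $\dneff$ is computed in momentum space or from an integrated Boltzmann equation. The difference has so far been found numerically, one model at a time. We bound it analytically for all processes in which the thermal bath emits one dark radiation particle. The bounds hold at any coupling, with quantum statistics, and for any equation of state whose entropic degrees of freedom do not grow as the bath cools. On the standard cosmological background, the momentum space result exceeds the solution of the energy density equation by at most $7.3\%$ for bosons and $10\%$ for fermions, however the rate depends on momentum. It falls below that solution by a fraction no larger than an averaged distance between the emitted and thermal spectra. We also bound the effect of the energy exchanged with the bath, which is under $6\%$ for a real scalar with $\dneff\lesssim0.1$. No rate-independent lower bound exists: an exact solution for two-body decays shows that the integrated equation can overestimate $\dneff$ by an arbitrarily large factor, and by more than $17$ for a mass splitting of $5\%$.
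\end{abstract}

\section{Introduction}
\label{sec:intro}

Axions and other light particles with tiny couplings appear in many theories beyond the standard model. The primordial plasma emits them in decays and collisions, and those that stay relativistic add to the radiation density at recombination. Their abundance is quoted as
\be
\dneff=\frac87\left(\frac{11}{4}\right)^{4/3}\frac{\rho_X}{\rho_\gamma}\bigg|_{T_{\rm CMB}} ,
\ee
where $X$ is the new particle. Planck measures $N_{\rm eff}=2.99\pm0.17$~\cite{Planck}, a combination including ACT data gives $\dneff<0.17$~\cite{ACT}, and $\sigma(N_{\rm eff})\simeq0.03$ is the usual benchmark for future surveys~\cite{S4}. Predictions need errors controlled at this level.

D'Eramo, Hajkarim and Lenoci~\cite{DHL} formulated the problem in momentum space, with quantum statistics and with the feedback of $X$ on the bath. They solved it numerically for decays into massless particles and for scatterings with a constant amplitude. For the decays, an ordinary differential equation for $\rho_X$ overestimated $\dneff$ by an observable amount. For the scatterings it worked well, and they left open what happens for other amplitudes. Momentum space solutions now exist for axions coupled to pions~\cite{NRV}, gluons~\cite{BG,KSW} and fermions~\cite{BL,DL}; see also Ref.~\cite{Barbieri} and the review~\cite{Review}. Each applies to a chosen rate. To our knowledge, there is no result that controls the error of an integrated equation for a general rate when the number of degrees of freedom changes during decoupling.

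Our goal is to supply such a result for the full single production system of Ref.~\cite{DHL}. It is the two-sided bound in Eq.~\eqref{eq:main}. The new elements are the following.
\begin{itemize}
\item \textbf{A universal upper bound.} Without feedback, the momentum space result is at most $1+\kappa$ times the solution of the energy density equation, with $\kappa\le0.1$. The rate can be any non-negative function of momentum and temperature, so resummed and non-perturbative rates are covered.
\item \textbf{A lower bound.} One more thermal average of the rate limits the error in the other direction.
\item \textbf{Control of the feedback.} For any amplitude and coupling, the feedback changes $\dneff$ by at most a factor $(1+\varepsilon)^2$, where $\varepsilon$ is an explicit bound on the ratio of dark to visible entropy.
\item \textbf{Exact solutions.} Decays with a small mass splitting make the error arbitrarily large, in contrast with the moderate differences found in Ref.~\cite{DHL}. For classical statistics and constant degrees of freedom, two-body decays also bracket the result for infrared-dominated scatterings with any amplitude.
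\end{itemize}

Sec.~\ref{sec:framework} sets up the equations and Sec.~\ref{sec:bounds} derives the bounds. We combine them in Sec.~\ref{sec:results}, examine specific processes in Sec.~\ref{sec:comparison}, and conclude in Sec.~\ref{sec:conclusions}. The constant $\kappa$ is obtained in App.~\ref{app:kappa}, and the phase space integrals are in App.~\ref{app:PS}. All our numbers come from the explicit formulas given below, and none from a numerical solution of a Boltzmann equation.

\section{General framework}
\label{sec:framework}

\subsection{The Boltzmann system}

We consider a massless particle $X$ with $g_X$ internal states. Its equilibrium distribution is $\feq(x)=1/(e^x-\eta)$ with $x=k/T$. Here $\eta=1,0,-1$ for Bose-Einstein (BE), Maxwell-Boltzmann (MB) and Fermi-Dirac (FD) statistics. Each production process involves one $X$ and any number of bath particles $\bath_i$. With CP conservation and vanishing chemical potentials, the system of Ref.~\cite{DHL} reads
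\be
\left\{
\begin{aligned}
&\frac{df}{dt}=\C(k,T)\left(1-\frac{f}{\feq}\right)\equiv\Gamma(k,T)\,(\feq-f)\\
&\frac{d\rho_\bath}{dt}+3H(\rho_\bath+p_\bath)=-\left(\frac{d\rho_X}{dt}+4H\rho_X\right)\\
&3M_{\rm Pl}^2H^2=\rho_\bath+\rho_X
\end{aligned}\right. .
\label{eq:system}
\ee
The first derivative is taken at fixed comoving momentum $q=ak$, and $f=0$ at the initial temperature $T_I$. The relaxation rate~\cite{Weldon} is $\Gamma=\C/\feq$. Each process contributes
\be
\C(k,T)=\frac1{2k}\int\prod_{\rm bath}d\Pi_i\,(2\pi)^4\delta^4(P_{\rm in}-P_{\rm fin})\,|\mathcal M|^2\prod_{\rm in}f_i\prod_{\rm fin}(1+\eta_jf_j)
\label{eq:C}
\ee
to the collision term, where $d\Pi_i=g_id^3p_i/[(2\pi)^32E_i]$ and the products run over bath particles.

The bath has entropy density $s=(2\pi^2/45)\gs T^3$, pressure $p_\bath=\int_0^Ts\,dT'$ and energy density $\rho_\bath=Ts-p_\bath$. We assume that $\gs(T)$ is smooth, lies between two positive constants, and is a \emph{non-decreasing function of $T$}. It may vary arbitrarily fast. It follows that $p_\bath\le Ts/4$ and
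\be
0\le\frac{dp_\bath}{d\rho_\bath}=\frac{d\log T}{d\log s}\le\frac13\ ,\qquad\qquad
1\le\frac{d\log\rho_\bath}{d\log s}=\frac{Ts}{\rho_\bath}\le\frac43\ .
\label{eq:eos}
\ee

Thermal averages are weighted by energy,
\be
\av{h}\equiv\frac1I\int_0^\infty dx\,x^3\feq(x)\,h(x)\ ,\qquad I=\frac{\pi^4}{15},\ 6,\ \frac{7\pi^4}{120}\quad\text{(BE, MB, FD)}\ .
\ee
We measure the abundance at any time by
\be
\Delta N(t)\equiv\N(T)\av{\frac f{\feq}}\propto\frac{\rho_X}{s^{4/3}}\ ,\qquad\qquad
\N(T)\equiv\frac47\,\xi g_X\left(\frac{g_0}{\gs(T)}\right)^{4/3},
\label{eq:DN}
\ee
with $\xi=15I/\pi^4$ and $g_0=(11/4)\gs(T_{\rm CMB})\simeq10.75$. At late times $\Delta N=\dneff$. The function $\N(T)$ is the familiar result for instantaneous decoupling at $T$.

\subsection{Two approximations}

By the \emph{standard background} we mean the history with constant $sa^3$ and $3M_{\rm Pl}^2H^2=\rho_\bath$. Solving the first of Eqs.~\eqref{eq:system} on it gives the momentum space result without feedback, which we call $\dno$. On the same background, the \emph{energy density equation} is
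\be
\frac{d\dnr}{dt}=\Gb\,(\N-\dnr)\ ,\qquad\qquad\Gb(T)\equiv\av{\Gamma}\ ,\qquad\qquad\dnr(t_I)=0\ .
\label{eq:rho}
\ee
Ref.~\cite{DHL} derives this equation from kinetic equilibrium and MB statistics. For us it is the definition of $\dnr$, for all three statistics. Its only microscopic input is the power emitted per unit volume, $\Gb\rho_X^{\rm eq}$. We assume that $\int\Gb\,dt$ is finite.

\subsection{Solutions in terms of optical depths}

On the standard background both $\theta\equiv aT$ and $\N\propto\theta^4$ are non-decreasing in time. Let $F(q,n)\propto q^3\feq(q/\theta)$ be the equilibrium energy spectrum for the value of $\theta$ that corresponds to $\N=n$. We normalize it to $\int dq\,F=n$. Differentiating,
\be
n\,\partial_nF=\frac FZ\ ,\qquad\qquad Z(x)\equiv-\frac{4\feq}{x\feq'}=\frac{4\,(1-\eta e^{-x})}{x}\ .
\label{eq:Z}
\ee
Hence $\partial_nF$ is a probability density in $q$. It defines a second average,
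\be
\avv h\equiv\int dq\,\partial_nF\;h=\av{h/Z}\ ,\qquad\qquad\avv1=\avv Z=1\ .
\ee

Fix a final time $t_F$, and let $\N_I$ and $\N_F$ be the initial and final values of $\N$. Let $t(n)$ be the first time at which $\N\ge n$, so that $t(n)=t_I$ for $n\le\N_I$. The optical depths remaining at that time are
\be
\tau(q,n)=\int_{t(n)}^{t_F}\Gamma\,dt\ ,\qquad\qquad u(n)=\int_{t(n)}^{t_F}\Gb\,dt\ .
\ee
As in radiative transfer~\cite{RL}, the final energy spectrum is $\int dt\,\Gamma\,e^{-\int_t^{t_F}\Gamma dt'}F(q,\N(t))$. We write $F(q,\N)=\int_0^{\N}dn\,\partial_nF$ and do the time integral first. The spectrum becomes $\int_0^{\N_F}dn\,\partial_nF\,(1-e^{-\tau})$, which shows that $0\le f\le\feq$. Treating Eq.~\eqref{eq:rho} in the same way, we find
\be
\dno=\int_0^{\N_F}dn\avv{1-e^{-\tau}}\ ,\qquad\qquad\dnr=\int_0^{\N_F}dn\,(1-e^{-u})\ .
\label{eq:layers}
\ee

For constant $\gs$ these reduce to $\dno=\N\av{1-e^{-\tau}}$ and $\dnr=\N(1-e^{-\av\tau})$. Jensen's inequality then gives $\dno\le\dnr$, as is familiar for emission from an isothermal medium. This argument fails when $\gs$ varies, because $u$ is no longer an average of $\tau$. The inequality itself can also fail, as we show in Sec.~\ref{sec:under}.

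\section{Bounds for a generic production rate}
\label{sec:bounds}

The first two subsections use only $\Gamma\ge0$. The form of the collision term in Eq.~\eqref{eq:C} enters when we restore the feedback.

\subsection{Upper bound}

Although $u$ is not an average of $\tau$, the two obey a sum rule. Define
\be
v(n)=e^{-u(n)}\ ,\qquad\mu(n)=\frac1n\int_0^ndn'\,v(n')\ ,\qquad\delta(n)=v-\mu=n\frac{d\mu}{dn}\ .
\label{eq:mu}
\ee
Since $v$ is non-decreasing, $0<\mu\le v\le1$. By Eq.~\eqref{eq:Z},
\be
\partial_n(\mu F)=p\;\partial_nF\ ,\qquad\qquad p\equiv\mu+\delta\,Z>0\ ,
\ee
while $d(n\mu)/dn=v$. Exchanging the order of the integrals over $n$ and $t$, whose integrands are non-negative, gives
\be
\int_0^{\N_F}dn\avv{p\,\tau}=\int dt\,\mu(\N)\int dq\,F(q,\N)\,\Gamma=\int dt\,\mu(\N)\,\N\,\Gb=\int_0^{\N_F}dn\,v\,u\ .
\label{eq:sumrule}
\ee
The momentum dependence of the rate has dropped out.

To use this identity we bound $1-e^{-\tau}$ by a linear function. Maximizing $1-e^{-\tau}-p\tau$ over $\tau\ge0$ gives the Young inequality
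\be
1-e^{-\tau}\le p\,\tau+\varphi(p)\ ,\qquad\qquad
\varphi(p)\equiv\begin{cases}1-p+p\log p&p\le1\\0&p\ge1\end{cases}.
\ee
It is saturated at $p=e^{-\tau}$, so $1-e^{-u}=vu+\varphi(v)$. We insert both relations in Eq.~\eqref{eq:layers}. The linear terms cancel by Eq.~\eqref{eq:sumrule}, leaving
\be
\dno-\dnr\le\int_0^{\N_F}dn\,J\ ,\qquad\qquad J\equiv\avv{\varphi(\mu+\delta Z)}-\varphi(v)\ .
\label{eq:J}
\ee
The right-hand side depends on the rate only through $\Gb(T)$. It vanishes for constant $\gs$, where $\delta=0$.

The remaining dependence on $\Gb$ and $\gs$ can be removed by bounding $J$ with a total derivative. In App.~\ref{app:kappa} we construct an increasing function $\Omega$ on $[0,1]$, which depends only on the statistics of $X$, such that
\be
J\le\frac{d}{dn}\Big[n\,(1-\mu)\,\Omega(\mu)\Big]\ .
\label{eq:total}
\ee
The product $n(1-\mu)$ vanishes at $n=0$ and equals $\dnr$ at $n=\N_F$. The integral in Eq.~\eqref{eq:J} is therefore at most $\Omega(1)\dnr$. With the values of $\Omega(1)$ from the appendix,
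\be
\dno\le(1+\kappa)\,\dnr\ ,\qquad\qquad
\kappa=\left\{\begin{array}{ll}0.073&\quad\text{BE}\\0.087&\quad\text{MB}\\0.100&\quad\text{FD}\end{array}\right. .
\label{eq:upper}
\ee

\subsection{Lower bound}

A lower bound needs some information on the shape of the rate. We use
\be
D(T)\equiv\frac12\av{\left|\Gamma/\Gb-1\right|}=\av{(1-\Gamma/\Gb)_+}=\av{(\Gamma/\Gb-1)_+}\ ,
\ee
where $y_+=\max(y,0)$. This is the total variation distance between the normalized spectra $k^3\C$ and $k^3\feq$. Integrating the Boltzmann equation over momenta gives
\be
\frac{d\dno}{dt}=\Gb\,(\N-\dno)+\N\av{(\Gamma-\Gb)(1-f/\feq)}\ .
\ee
Since $0\le f\le\feq$, the last term is at most $\N\,\Gb D$ in absolute value. We subtract Eq.~\eqref{eq:rho} and integrate in time:
\be
|\dno-\dnr|\le\Db\,\dnr\ ,\qquad\qquad
\Db\equiv\frac1{\dnr}\int_{t_I}^{t_F}dt\;\N\,\Gb\,e^{-\int_t^{t_F}\Gb dt'}\,D\ .
\label{eq:lower}
\ee
The weight multiplying $D$ integrates to one, so $\Db$ is an average of $D$ over the production history.

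The lower bound $\dno\ge(1-\Db)\dnr$ is optimal among non-negative rates. Take constant $\gs$ and a rate that vanishes on a fixed set of $x$ with thermal weight $D$ and is independent of momentum elsewhere. Equality is then approached at strong coupling.

Eqs.~\eqref{eq:upper} and \eqref{eq:lower} also hold if $X$ starts in equilibrium. That initial condition is the limit of a strong momentum-independent burst of production at $t_I$.

\subsection{Feedback on the bath}
\label{sec:feedback}

We now take a solution of the full system~\eqref{eq:system} and enclose it between two standard backgrounds. All comparisons are made at equal scale factor.

First, the collision term is non-decreasing in $T$ at fixed $k$. For a bath particle define $h_i=(e^{E_i/2T}-\eta_ie^{-E_i/2T})^{-1}$. Then $f_i=e^{-E_i/2T}h_i$ and $1+\eta_if_i=e^{E_i/2T}h_i$. Energy conservation turns the statistical factor in Eq.~\eqref{eq:C} into
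\be
\prod_{\rm in}f_i\prod_{\rm fin}(1+\eta_jf_j)=e^{-k/2T}\prod_{\rm bath}h_i\ .
\label{eq:mono}
\ee
Every factor on the right increases with $T$, for fermions as well as bosons. This proves the claim for any temperature-independent masses and amplitudes. It is the only property of $\C$ used below, so a resummed rate is also covered if it has this property.

Second, we bound the background from above. The total energy density $\rho=\rho_\bath+\rho_X$ obeys $d\rho/d\log a=-4\rho+\Theta(\rho_\bath)$, where $\Theta=\rho_\bath-3p_\bath$. By Eq.~\eqref{eq:eos} we have $0\le\Theta'\le1$, and so
\be
\frac{d\rho}{d\log a}\le-4\rho+\Theta(\rho)\ .
\ee
The standard background with the same initial data, labeled $+$, satisfies this relation with equality. Hence $\rho_\bath\le\rho\le\rho_+$. It follows that $T\le T_+$ and $H\le H_+$, and that the comoving bath entropy $S=sa^3$ never exceeds its initial value $S_I$.

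Third, we bound the background from below with the second law. The entropy density of $X$ is $s_X=g_X\int d^3k\,\sigma(f)/(2\pi)^3$, where $\sigma(0)=0$ and $\sigma'(f)=\log[(1+\eta f)/f]$. The function $\sigma$ is concave and $\sigma'(\feq)=k/T$. Thus Eq.~\eqref{eq:system} implies
\be
\frac{d}{dt}\left[a^3(s+s_X)\right]=a^3g_X\int\frac{d^3k}{(2\pi)^3}\,\Gamma\,(\feq-f)\left[\sigma'(f)-\sigma'(\feq)\right]\ge0\ .
\ee
At fixed $\rho_X$, a thermal distribution maximizes $s_X$. Together with Eq.~\eqref{eq:DN}, this gives
\be
\frac{s_X}{s}\le\varepsilon(\Delta N)\equiv\frac{(\xi g_X)^{1/4}}{g_0}\left(\frac74\,\Delta N\right)^{3/4}.
\label{eq:eps}
\ee
Choose a number $N_*>0$ and set $\Lambda=1+\varepsilon(N_*)$. As long as $\Delta N\le N_*$, we have $S\ge S_I/\Lambda$. Label by $-$ the standard background with comoving entropy $S_I/\Lambda$. Using Eq.~\eqref{eq:eos} for the last inequality,
\be
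T_-\le T\le T_+\ ,\qquad\qquad H_-\le H\le H_+\le c\,H_-\ ,\qquad\qquad c\equiv\Lambda^{2/3}\ .
\ee

We can now compare the evolution of each comoving momentum. Let $f_\pm$ solve the Boltzmann equation on the background $\pm$, with the rate multiplied by $c^{\pm1}$ and with zero initial value. We know that $0\le f_\pm\le\feq^\pm$. The inequalities above give $\C_-\le\C\le\C_+$ and $\feq^-\le\feq\le\feq^+$, and therefore
\be
\begin{aligned}
\frac{df_+}{d\log a}&=\frac{c\,\C_+}{H_+}\left(1-\frac{f_+}{\feq^+}\right)\ge\frac{\C}{H}\left(1-\frac{f_+}{\feq}\right),\\
\frac{df_-}{d\log a}&=\frac{\C_-}{c\,H_-}\left(1-\frac{f_-}{\feq^-}\right)\le\frac{\C}{H}\left(1-\frac{f_-}{\feq}\right).
\end{aligned}
\ee
So $f_+$ is a supersolution and $f_-$ a subsolution of the linear equation obeyed by $f$, and $f_-\le f\le f_+$.

Because $1-e^{-c\tau}\le c\,(1-e^{-\tau})$, Eq.~\eqref{eq:layers} shows that rescaling the rate by $c^{\pm1}$ changes the abundance by at most a factor $c$. The normalization $\Delta N\propto a^4\rho_X/S^{4/3}$ differs among the three backgrounds by at most $\Lambda^{4/3}$. Altogether,
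\be
\Lambda^{-2}\,\dno^-\le\Delta N\le\Lambda^2\,\dno\ .
\label{eq:feedback}
\ee
Here $\dno^-$ is $\dno$ started at the slightly lower temperature where $s=s(T_I)/\Lambda$. For infrared-dominated production the two final values agree as $T_I\to\infty$.

It remains to ensure that $\Delta N\le N_*$. The function $\dno(t)$ is non-decreasing, and we choose $N_*>\Lambda^2\dno$, with $\dno$ at its final value. If $\Delta N$ reached $N_*$, Eq.~\eqref{eq:feedback} would be contradicted at the first such time. With this choice, Eq.~\eqref{eq:feedback} holds throughout the evolution.

\section{Results}
\label{sec:results}

We combine Eqs.~\eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:feedback}. Consider any set of single production processes of the form~\eqref{eq:C}, and any equation of state allowed in Sec.~\ref{sec:framework}. Solve Eq.~\eqref{eq:rho} for $\dnr$, and choose $N_*$ such that
\be
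N_*>\Lambda^2\,(1+\kappa)\,\dnr\ ,\qquad\qquad\Lambda=1+\varepsilon(N_*)\ .
\label{eq:Nstar}
\ee
Then the solution of the full momentum space system satisfies
\be
\boxed{\ \Lambda^{-2}\,\big(1-\Db\big)\,\dnr\ \le\ \dneff\ \le\ \Lambda^{2}\,\big[1+\min(\kappa,\Db)\big]\,\dnr\ }
\label{eq:main}
\ee
If production is sensitive to $T_I$, the left-hand side is evaluated with the shifted initial temperature defined below Eq.~\eqref{eq:feedback}. Without feedback, the same bounds hold with $\Lambda=1$ for every non-negative rate.

\begin{table}[h]
\centering
\begin{tabular}{|l|cccc|}\hline
$\dnr$ at most & 0.05 & 0.10 & 0.15 & 0.25\\\hline
$\Lambda^2$ at most & 1.033 & 1.057 & 1.078 & 1.119\\
$\dneff$ below $N_*=$ & 0.056 & 0.114 & 0.174 & 0.301\\\hline
\end{tabular}
\caption{Upper bounds on the full result for a real scalar, from Eqs.~\eqref{eq:eps} and \eqref{eq:Nstar}.}
\label{tab:scalar}
\end{table}

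Tab.~\ref{tab:scalar} evaluates the upper bound for a real scalar such as the axion. If $\dnr\le0.15$, the full result is larger by less than $0.024$. The same is true of every model with $\dneff<0.17$, since the excess is below $0.02$ when $\dnr>0.15$. In the range allowed by Ref.~\cite{ACT}, the energy density equation therefore never underestimates the signal by as much as the benchmark sensitivity of $0.03$.

The lower bound is easy to evaluate for simple rates. Consider binary scatterings of massless MB particles, with $|\mathcal M|^2$ homogeneous of degree $j$ in the Mandelstam variables. Eq.~\eqref{eq:mixture} gives $\Gamma\propto k^{j-1}$, so $D$ does not depend on $T$:
\be
D=\tfrac92e^{-3}\simeq0.22\quad(j=0)\ ,\qquad D=0\quad(j=1)\ ,\qquad D=\tfrac{32}3e^{-4}\simeq0.20\quad(j=2)\ .
\ee
For these processes $\dno\ge0.77\,\dnr$ at every coupling, however quickly $\gs$ changes.

\section{Comparison with Approximate Methods}
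\label{sec:comparison}

We now examine how large the error becomes in specific cases. In the first two subsections we take constant $\gs$ and $T_I\to\infty$, unless stated otherwise. We write $\tau(x)$ for the total optical depth and $u=\av\tau$.

\subsection{Two-body decays}
\label{sec:decays}

Consider $\bath_1\to\bath_2X$ with width $\Gamma_1$, where $\bath_{1,2}$ are fermions and $X$ is a real scalar. We keep all quantum statistical factors and define $b=m_2^2/(m_1^2-m_2^2)$. The time integral is done in App.~\ref{app:decays}, with the result
\be
\tau(x)=\frac{\lambda}{\sqrt x}\left[{\rm Li}_{5/2}\big(-e^{-(b+1)x}\big)-{\rm Li}_{5/2}\big(-e^{-bx}\big)\right],\qquad
\lambda=2\sqrt\pi\,(1+b)^{5/2}\,\frac{g_1\Gamma_1}{H(m_1)}\ .
\label{eq:taudecay}
\ee
The final distribution is $f=\feq(1-e^{-\tau})$ at any coupling. The same appendix shows that, for any $x_0>0$,
\begin{align}
u&\ge0.511\,\lambda\left[(b+1)^{-7/2}-2^{-3/2}(2b+1)^{-7/2}\right],\label{eq:ubound}\\
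\frac{\dno}{\N}&\le\frac{15}{\pi^4}\left[\int_0^{x_0}\frac{x^3dx}{e^x-1}+\lambda\int_{x_0}^\infty dx\,x^{5/2}e^{-(b+1)x}\right].\label{eq:dbound}
\end{align}

Take $b=9$ and $\lambda=2\times10^4$, that is, $m_2\simeq0.95\,m_1$ and $g_1\Gamma_1\simeq18\,H(m_1)$. Then $u>3.1$. For $x_0=1$, the two terms in the bracket of Eq.~\eqref{eq:dbound} are below $0.225$ and $0.125$, where we used $x^{5/2}\le x^3$ in the second. Hence
\be
\dnr>0.95\,\N\ ,\qquad\qquad\dno<0.054\,\N\ .
\ee
The energy density equation is too large by a factor above $17$. The decays fill only the soft modes, but the integrated equation assigns their large rate to the whole spectrum. Tracking the number density does not help, since the number-weighted optical depth exceeds $30$.

The factor has no upper limit. Set $\lambda=b^4$ and $x_0=4\log b/b$, and let $b\to\infty$. Then $u$ grows at least as $\sqrt b$, and
\be
\dnr\to\N\ ,\qquad\qquad\dno=O\big(b^{-3}\log^3b\big)\ .
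\label{eq:limit}
\ee
App.~\ref{app:decays} shows that $\dneff/\dnr\to0$ also for varying $\gs$ and with feedback. In a complete model, scatterings induced by the same coupling must be added to $\Gamma$ and may fill the harder modes. Eq.~\eqref{eq:main} then applies to the total rate.

\subsection{Binary scatterings}
\label{sec:scatterings}

Here all particles obey MB statistics, and the amplitude is arbitrary as long as $u$ is finite. Let $M$ be the center-of-mass energy and $m$ the mass of the bath particle in the final state. Each configuration acts as a decay with $b=m^2/(M^2-m^2)$, and App.~\ref{app:scatterings} gives
\be
\tau(x)=x^{-1/2}\int d\nu(b)\,e^{-bx}
\label{eq:cone}
\ee
with a positive measure $\nu$. The corresponding freeze-in spectra $x^{-1/2}e^{-(1+b)x}$ are known from dark matter studies~\cite{HT,BHNT,DLfimp}. We use this structure to bound the result at all couplings. Define
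\be
G_b(x)=\frac{16\,(1+b)^{7/2}}{5\sqrt{\pi x}}\,e^{-bx}\ ,\qquad\qquad\Phi_b(u)=\av{1-e^{-uG_b}}\ ,
\ee
so that $\av{G_b}=1$. If kinematics restricts $b\le b_{\max}$, the appendix shows that
\be
\Phi_{b_{\max}}(u)\le\frac{\dno}{\N}\le\Phi_0(u)\ .
\label{eq:band}
\ee
Two-body decays attain both limits. For $\bath_1\bath_2\to\bath_3X$ with $m_1+m_2>m_3$, we have $b_{\max}=m_3^2/[(m_1+m_2)^2-m_3^2]$. In Compton-like channels $b$ is unbounded. The upper limit still holds there, and Eq.~\eqref{eq:lower} supplies the lower one.

The function $G\mapsto e^{-uG}+4e^{-2}\log G$ is concave, because $y^2e^{-y}\le4e^{-2}$ for $y\ge0$. Jensen's inequality gives $1-e^{-u}-\Phi_b(u)\le-4e^{-2}\av{\log G_b}$. With $\av x=4$ and $\av{\log x}=11/6-\gamma_E$, we obtain
\be
0\le\frac{\dnr-\dno}{\N}\le\frac4{e^2}\left[0.0373+4b_{\max}-\frac72\log(1+b_{\max})\right].
\ee
In particular, when the final bath particle is massless, every amplitude leads to the same function $\Phi_0(u)$, and the error is below $0.021\,\N$. In this regime a large error requires a massive recoiling particle; the momentum dependence of the amplitude alone cannot produce one.

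\subsection{Changing degrees of freedom}
\label{sec:under}

The constant $\kappa$ in Eq.~\eqref{eq:upper} cannot be set to zero. Let an MB particle thermalize, and switch the rate off while $aT$ grows by a factor $1.4$. Then apply a rate $\Gamma\propto k$ at constant $\gs$, with optical depth $x/20$. The final distribution is $f=e^{-x}-(e^{-x}-e^{-1.4x})e^{-x/20}$, and
\be
\frac{\dno}{\dnr}=\frac{1-1.05^{-4}+1.45^{-4}}{1-(1-1.4^{-4})\,e^{-1/5}}>1.023\ .
\ee
The best MB constant for general rates thus lies between $0.023$ and $0.087$.

It is essential that the comparison be made with the energy density equation. If one tracks the number density and converts it through $\rho_X\propto n_X^{4/3}$, freeze-in production is underestimated by a factor of order $(n_X^{\rm eq}/n_X)^{1/3}$~\cite{BL}. That factor diverges at weak coupling, so the number density method admits no rate-independent bound on its ratio to the exact result in either direction.

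\section{Conclusions}
\label{sec:conclusions}

We have enclosed the solution of the single production system of Ref.~\cite{DHL} between bounds computed from thermally averaged rates. They hold for arbitrary amplitudes and couplings, and they include quantum statistics, changing degrees of freedom and the feedback on the bath. The two directions of error behave very differently. Spectral distortions can raise $\dneff$ above the energy density estimate by at most $10\%$ before feedback, while they can lower it by any factor. The energy density equation therefore suffices to show that a model lies safely below an experimental limit. Excluding a model requires spectral information, either $\Db$ or a momentum space solution.

Our constants are not all optimal. The value of $\kappa$ is certainly too large, and the factor $\Lambda^2$ ignores cancellations among the effects of the feedback. Percent-level predictions in a given model will generally still need calculations such as those of Refs.~\cite{NRV,BG,KSW,BL,DL}, for which our bounds offer an independent check. Processes with two or more dark radiation particles lie outside our analysis, because their collision term is not linear in $f$.

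\appendix

\section{The universal constant}
\label{app:kappa}

This appendix proves Eq.~\eqref{eq:total} and evaluates $\Omega(1)$.

\subsection{Reduction to a total derivative}

Let $\Omega$ be non-negative, continuous and piecewise linear. By Eq.~\eqref{eq:mu}, for almost every $n$,
\be
\frac{d}{dn}\Big[n(1-\mu)\,\Omega\Big]=(1-v)\,\Omega+\delta\,(1-\mu)\,\Omega'\ .
\label{eq:deriv}
\ee
Where $\delta=0$ we have $J=0$, and Eq.~\eqref{eq:total} holds. Otherwise set $r=(1-v)/\delta$. Since $p=v+\delta(Z-1)$ has average $\avv p=v$, we can write $J=\avv R$ with
\be
R=\varphi(p)-\varphi(v)-\varphi'(v)(p-v)\ .
\ee

For $Z<1$, we have $R=v\,\varphi\big(1-(\delta/v)(1-Z)\big)$. The series $\varphi(1-y)=\sum_{j\ge2}y^j/[j(j-1)]$ and the inequality $\delta\le v$ give $R\le(\delta^2/v)\,\varphi(Z)$.

For $Z>1$, we use that $\varphi'$ is continuous, that $\varphi''\le1/v$ between $v$ and $1$, and that $\varphi''=0$ above $1$. For any $z\ge1$, this gives
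\be
R\le\frac{\delta^2}{v}\int_0^{Z-1}dy\,\min(y,r)\le\frac{\delta^2}{v}\left[\frac12\big(\min(Z,z)-1\big)^2+r\,(Z-z)_+\right].
\ee
Averaging over both regions, we find $J\le(\delta^2/v)(\alpha+\beta r)$ for any constants that satisfy
\be
\alpha\ge\avv{\varphi(Z)}+\frac12\avv{\big(\min(Z,z)-1\big)_+^2}\ ,\qquad\qquad\beta\ge\avv{(Z-z)_+}\ .
\label{eq:ab}
\ee

The definitions imply $1-\mu=\delta(1+r)$ and $v(1+r)=1+\mu r$. Hence $\delta/v=(1-\mu)/(1+\mu r)$, and
\be
J\le\delta\,(1-\mu)\,\frac{\alpha+\beta r}{1+\mu r}=\delta\,(1-\mu)\,\alpha+(1-v)\,\frac{(1-\mu)(\beta-\alpha\mu)}{1+\mu r}\ .
\ee
Compare this with Eq.~\eqref{eq:deriv}. Eq.~\eqref{eq:total} follows if, on each linear piece of $\Omega$, some pair $(\alpha,\beta)$ obeying Eq.~\eqref{eq:ab} satisfies
\be
\Omega'=\alpha\ ,\qquad\qquad\Omega(\mu)\ge(1-\mu)(\beta-\alpha\mu)\ .
\label{eq:cond}
\ee
The last expression decreases with $\mu$ wherever it is positive, and $\Omega$ increases. It is therefore enough to check the left end of each piece.

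\subsection{Thermal averages}

The function $Z(x)$ is decreasing. It equals one at $x_*=3.92069,\ 4,\ 4.06842$ for BE, MB and FD statistics. We parameterize $z=Z(x_0)$, and call $M_l(x_0)$ the contribution of $x<x_0$ to $\avv{Z^l}$. With $Q_l(x)=e^{-x}\sum_{i=0}^{l-1}x^i/i!$, direct integration gives
\be
M_1=1-\frac6I\sum_{j\ge1}\frac{\eta^{j-1}}{j^4}Q_4(jx_0)\ ,\qquad
M_0=M_1-\frac{x_0^4\feq(x_0)}{4I}\ ,\qquad
M_2=\frac8I\big[1-Q_3(x_0)\big]\ .
\ee
The values we need are listed in Tab.~\ref{tab:moments}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
& $x_0=2$ & $x_0=3$ & $x_0=x_*$\\\hline
BE & 0.0847, 0.1811, 0.3983 & 0.2296, 0.3930, 0.7106 & 0.3983, 0.5823, 0.9240\\
MB & 0.0527, 0.1429, 0.4311 & 0.1847, 0.3528, 0.7691 & 0.3712, 0.5665, 1.0159\\
FD & 0.0378, 0.1217, 0.4552 & 0.1573, 0.3263, 0.8121 & 0.3561, 0.5588, 1.0866\\\hline
\end{tabular}
\caption{The partial moments $M_0,M_1,M_2$.}
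\label{tab:moments}
\end{table}

Set $V=M_2-2M_1+M_0$ and $A=\avv{\varphi(Z)}$. Eq.~\eqref{eq:ab} becomes
\be
\alpha\ge A+\frac12\left[V(x_*)-V(x_0)+(z-1)^2M_0(x_0)\right],\qquad\beta\ge M_1(x_0)-zM_0(x_0)\ .
\label{eq:ab2}
\ee
For $x_0\to0$ these reduce to $\alpha\ge A+V(x_*)/2$ and $\beta\ge0$.

To bound $A$, we use $\avv{(1-Z)_+}=\avv{(Z-1)_+}$ and write
\be
A=M_1(x_*)-M_0(x_*)-\av{(-\log Z)_+}\ .
\ee
The last average is at least the contribution of $x>4$ to $\av{-\log Z}$. There we use $\feq\ge e^{-x}+\eta e^{-2x}$ and $-\feq\log(1-\eta e^{-x})\ge\eta e^{-2x}$. This gives $\av{(-\log Z)_+}\ge(c_1+\eta c_2)/I$, where
\be
\begin{aligned}
c_1&=\int_4^\infty dx\,x^3e^{-x}\log\frac x4=6\,{\rm E}_1(4)+47e^{-4}\simeq0.88351\ ,\\
c_2&=\int_4^\infty dx\,x^3e^{-2x}\left(1+\log\frac x4\right)=\frac38\left[{\rm E}_1(8)+\frac{291}2e^{-8}\right]\simeq0.01832\ ,
\end{aligned}
\ee
and ${\rm E}_1$ is the exponential integral. Hence $A\le0.0452,\ 0.0482,\ 0.0505$ for BE, MB and FD statistics.

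We now define $\Omega$ by $\Omega(0)=0$ and the slopes $\alpha$ in Tab.~\ref{tab:Omega}. Each pair $(\alpha,\beta)$ is obtained from Eq.~\eqref{eq:ab2} by rounding upward. The table verifies Eq.~\eqref{eq:cond} at the left end $\mu_L$ of every piece. Its last column gives the constants in Eq.~\eqref{eq:upper}.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|cccc|c|}\hline
& range of $\mu$ & $[0,0.15]$ & $[0.15,0.45]$ & $[0.45,0.65]$ & $[0.65,1]$ & $\Omega(1)$\\
& $x_0$ & 0 & 2 & 3 & $x_*$ & \\\hline\hline
BE & $\alpha$ & 0.125 & 0.087 & 0.056 & 0.046 & 0.07215\\
& $\beta$ & 0 & 0.035 & 0.103 & 0.185 & \\
& $(1-\mu_L)(\beta-\alpha\mu_L)$ & 0 & 0.01866 & 0.04279 & 0.05429 & \\
& $\Omega(\mu_L)$ & 0 & 0.01875 & 0.04485 & 0.05605 & \\\hline
MB & $\alpha$ & 0.176 & 0.103 & 0.062 & 0.049 & 0.08685\\
& $\beta$ & 0 & 0.038 & 0.107 & 0.196 & \\
& $(1-\mu_L)(\beta-\alpha\mu_L)$ & 0 & 0.01917 & 0.04351 & 0.05746 & \\
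& $\Omega(\mu_L)$ & 0 & 0.02640 & 0.05730 & 0.06970 & \\\hline
FD & $\alpha$ & 0.214 & 0.119 & 0.068 & 0.051 & 0.09925\\
& $\beta$ & 0 & 0.036 & 0.107 & 0.203 & \\
& $(1-\mu_L)(\beta-\alpha\mu_L)$ & 0 & 0.01543 & 0.04202 & 0.05945 & \\
& $\Omega(\mu_L)$ & 0 & 0.03210 & 0.06780 & 0.08140 & \\\hline
\end{tabular}
\caption{The function $\Omega$ and the check of Eq.~\eqref{eq:cond}.}
\label{tab:Omega}
\end{table}

\section{Phase space integrals}
\label{app:PS}

\subsection{Two-body decays}
\label{app:decays}

For the decay of Sec.~\ref{sec:decays}, the collision term of Ref.~\cite{DHL} (Sec.~3.1 and Tab.~1 there) corresponds to
\be
\Gamma=(1+b)\,g_1\Gamma_1\frac{m_1T}{k^2}\,\log\frac{1+e^{-\zeta-bx}}{1+e^{-\zeta-(b+1)x}}\ ,\qquad\qquad\zeta=\frac{m_1^2}{4(1+b)\,x\,T^2}\ .
\ee
For constant $\gs$, the variable $x$ is conserved, $H=H(m_1)T^2/m_1^2$, and $\tau=\int_0^\infty dT\,\Gamma/(HT)$. We change variable with $m_1^3T^{-4}|dT|=4[(1+b)x]^{3/2}\sqrt\zeta\,d\zeta$ and use
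\be
\int_0^\infty d\zeta\,\sqrt\zeta\,\log\big(1+e^{-\zeta-y}\big)=-\frac{\sqrt\pi}2\,{\rm Li}_{5/2}(-e^{-y})\ .
\ee
This yields Eq.~\eqref{eq:taudecay}.

The bracket in that equation is the integral of $\sum_{j\ge1}(-1)^{j+1}j^{-3/2}e^{-jy}$ over $bx<y<(b+1)x$. We truncate the alternating series after one or two terms. Using $\feq(1-e^{-x})=e^{-x}$ and $\feq(1-e^{-2x})\le2e^{-x}$, we find
\be
\frac\lambda{\sqrt x}\left[e^{-(b+1)x}-2^{-3/2}e^{-(2b+1)x}\right]\le\feq\,\tau\le\frac\lambda{\sqrt x}\,e^{-(b+1)x}\ .
\ee
Integrating the lower estimate with weight $x^3/I$ gives Eq.~\eqref{eq:ubound}. Integrating it with weight $x^2/\int dx\,x^2\feq$ gives the bound on the number-weighted depth quoted in the text. The upper estimate and $1-e^{-\tau}\le\min(1,\tau)$ give Eq.~\eqref{eq:dbound}.

Now let $\gs$ vary. On the standard background $aT$ stays in a fixed interval $[\theta_I,\theta_F]$. By Eq.~\eqref{eq:eos}, $a^2H$ also stays between two positive constants. By Eq.~\eqref{eq:mono}, $\C$ lies between its values at the temperatures $\theta_I/a$ and $\theta_F/a$, whose time integrals we have just computed. There are therefore positive constants $K_{1,2}$, independent of $b$ and $\lambda$, such that
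\be
f\le\min\left[\feq(x),\int\C\,dt\right]\le\feq(x)\min\big[1,K_1\tau(x)\big]\ ,\qquad\qquad\int\Gb\,dt\ge K_2\av\tau\ .
\ee
Here $x=q/\theta_F$ and $\tau$ is the function in Eq.~\eqref{eq:taudecay}. In the limit of Eq.~\eqref{eq:limit} we again have $\dno\to0$, while Eq.~\eqref{eq:layers} gives $\dnr\ge\N_I(1-e^{-K_2\av\tau})\to\N_I$. Eq.~\eqref{eq:feedback} then implies $\dneff/\dnr\to0$ for the full system.

\subsection{Binary scatterings}
\label{app:scatterings}

Let the final bath particle have mass $m$ and four-momentum $P=(E,\vec P)$, and let $K$ be the four-momentum of $X$. For MB statistics, the statistical factor in Eq.~\eqref{eq:C} is $e^{-(E+k)/T}$. At fixed $P$ and $K$, the integral over the initial momenta is a non-negative Lorentz scalar, and so a function of $M^2=(P+K)^2$ alone. The remaining measure is $d^3P/(2E)=\pi\,dE\,dM^2/(2k)$. The angle between $\vec P$ and $\vec k$ is physical for $E\ge(M^2-m^2)/(4k)+bk$. Integrating over $E$ gives
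\be
\Gamma(k,T)=\frac T{k^2}\int dM^2\,W(M^2)\,\exp\left[-\frac{M^2-m^2}{4kT}-\frac{bk}T\right],
\label{eq:mixture}
\ee
where $W\ge0$ is proportional to the integral of $|\mathcal M|^2$ over the initial phase space. A decay is the special case $W\propto\delta(M^2-m_1^2)$. For constant $\gs$, each value of $M$ contributes to $\tau$ a positive multiple of
\be
x^{-2}e^{-bx}\int_0^\infty\frac{dT}{T^4}\,\exp\left[-\frac{M^2-m^2}{4xT^2}\right]\propto x^{-1/2}e^{-bx}\ .
\ee
Summing over $M$ and over channels proves Eq.~\eqref{eq:cone}.

Eq.~\eqref{eq:band} follows from a standard single-crossing argument~\cite{KN}. Suppose that $\av{\tau_1}=\av{\tau_2}$, and that both $\tau_2$ and $\tau_1/\tau_2$ are non-increasing in $x$. Then $\tau_1-\tau_2$ is non-negative below some $x_c$ and non-positive above it. By convexity of the exponential,
\be
\av{e^{-\tau_2}-e^{-\tau_1}}\le\av{e^{-\tau_2}(\tau_1-\tau_2)}\le e^{-\tau_2(x_c)}\av{\tau_1-\tau_2}=0\ .
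\ee
By Eq.~\eqref{eq:cone}, the hypotheses hold for $(\tau_1,\tau_2)=(\tau,\,uG_0)$ and for $(\tau_1,\tau_2)=(uG_{b_{\max}},\,\tau)$. These two choices give the upper and lower limits in Eq.~\eqref{eq:band}.

\end{document}
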